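\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{f_{\rm low}}
\newcommand{\true}{{\rm true}}
\newcommand{\trial}{{\rm trial}}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}

\title{Optimal Complexity of Equality Constrained Stochastic Optimization, With and Without a Constraint Qualification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An SQP method is analyzed for minimizing a stochastic objective subject to deterministic nonlinear equality constraints. After $K$ single-sample iterations from a nearly feasible point, its expected squared stationarity error and its expected constraint violation are $\Ocal(1/\sqrt K)$. Curtis, O'Neill, and Robinson proved this rate up to logarithmic factors, assuming uniformly full-rank Jacobians and conditioning on the behavior of the merit parameter. Here, no logarithmic factor, constraint qualification, or conditioning is needed. More generally, for noise with a finite moment of any order $p\in(1,2]$, the method is shown to be minimax optimal in both samples and iterations, over the whole range from well-conditioned to degenerate constraints. For the adaptive method studied by those authors, we remove the logarithmic factors from their theorem and show that bounded variance alone gives no polynomial complexity bound.
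\end{abstract}

\section{Introduction}\label{sec:intro}

We determine how many stochastic gradients and how many constraint evaluations are needed to find an approximately stationary point of a smooth equality constrained problem whose objective is an expectation. Throughout, $\eps$ is the tolerance for the gradient of the Lagrangian and $\eps_c$ is the tolerance for the constraint violation.

Most methods for such problems are penalty methods or sequential quadratic optimization (SQP) methods. Under a regularity condition on the constraints, penalty methods with momentum reach $\eps_c=\eps$ with $\widetilde\Ocal(\eps^{-4})$ samples~\cite{LMX}. If the stochastic gradients are also mean-square smooth, which we do not assume, then rates near $\eps^{-3}$ are available~\cite{LMX,CSWX}; see \cite{CGR} for a recent survey. For deterministic problems, a feasible starting point can replace the regularity condition, with a bound of $\widetilde\Ocal(\eps^{-4})$ for $\eps_c=\eps$~\cite{LinMaXu}.

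The stochastic SQP method of Berahas, Curtis, Robinson, and Zhou~\cite{BCRZ} was analyzed by Curtis, O'Neill, and Robinson~\cite{COR}, whose paper is our starting point. They proved a high-probability bound of $\widetilde\Ocal(\eps^{-4})$ for $\eps_c=\eps^2$. It requires uniformly full-rank Jacobians, conditions on the merit parameter staying away from zero, and makes assumptions on the noise beyond bounded variance. With full-rank Jacobians and bounded variance, O'Neill~\cite{ONeill} obtained $\Ocal(\eps^{-4}+\eps_c^{-1})$ using stepsizes that depend on a merit parameter threshold, and the same bound up to logarithmic factors using adaptive stepsizes. O'Neill and Tang~\cite{OT} allow rank deficiency, but their stationarity bound requires a merit parameter sequence that is bounded away from zero. Without this, they bound only a stationarity measure for the constraint violation. Momentum has been used in SQP methods in~\cite{WPZC}, and asymptotic convergence under heavy-tailed noise is proved in~\cite{WFN}.

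In this paper, we show that the rate of \cite{COR} holds with no logarithmic factor, no conditioning, and no constraint qualification, once a nearly feasible point is at hand. With full-rank Jacobians, any starting point is allowed and the complexity is $\Ocal(\eps^{-4}+\log\log(1/\eps_c))$. We then prove matching lower bounds, including the dependence on the Lipschitz constants, the noise, and the conditioning of the Jacobian. These results concern a different algorithm from the one in \cite{BCRZ}, and we prove that some change is necessary.

To our knowledge, the $\Ocal(\eps^{-4})$ guarantee without a constraint qualification and the minimax characterization are new. The components of the method are not. The subproblem is a linearized exact penalty subproblem~\cite{Fletcher,CGT}, used with stochastic gradients in~\cite{WMY}. With exact gradients, our bound without a constraint qualification is essentially what the standard analysis of such steps gives. The restoration steps are Nesterov's~\cite{Nesterov}. Our treatment of momentum follows ideas in \cite{CM,GRS,LiuZhou}. Sample bounds that do not depend on a nonconvex feasible set are known when exact projections are available~\cite{XJY}. Our polynomial lower bounds are reductions to the unconstrained constructions of \cite{CDHS,ACDFSW}.

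\subsection{Problem formulation}

Given $f:\R^n\to\R$ and $c:\R^n\to\R^m$, we consider
\begin{equation}\label{eq:prob}
 \min_{x\in\R^n} f(x)\quad\text{s.t.}\quad c(x)=0,
\end{equation}
where $c$ and its Jacobian $J$ can be evaluated exactly, while $\nabla f$ can only be sampled. The first two assumptions below are in force throughout.

\begin{assumption}\label{as:smooth}
All points generated by the algorithm lie in an open convex set $\Xcal$ on which $f$ and $c$ are continuously differentiable, $f\ge\flow$, $\nabla f$ is $L$-Lipschitz, and $J$ is $\Gamma$-Lipschitz in the spectral norm, where $L,\Gamma>0$.
\end{assumption}

\begin{assumption}\label{as:noise}
There exist $p\in(1,2]$ and $\sigma\ge0$ such that, conditioned on the past, each sample $g$ drawn at a point $x$ satisfies $\E[g]=\nabla f(x)$ and $\E\|g-\nabla f(x)\|^p\le\sigma^p$.
\end{assumption}

The next assumption, which is part of the standing assumptions of \cite{COR}, is made only where stated.

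\begin{assumption}\label{as:licq}
There exist $\mu,\kappa_g>0$ such that $\|\nabla f(x)\|\le\kappa_g$ for all $x\in\Xcal$ and
\begin{equation}\label{eq:licq}
 \|J(x)^\top y\|\ge\mu\|y\|\quad\text{for all }(x,y)\in\Xcal\times\R^m.
\end{equation}
\end{assumption}

Let $\chi(x):=\min_y\|\nabla f(x)+J(x)^\top y\|$. We call $x$ \emph{$(\eps,\eps_c)$-stationary} if $\chi(x)\le\eps$ and $\|c(x)\|\le\eps_c$. This notion is meaningful without a constraint qualification: for all positive tolerances, such points exist in every neighborhood of every local minimizer~\cite{AHM}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $q:=p/(p-1)\ge2$. A subscript $k$ denotes evaluation at the iterate $x_k$, as in $\nabla f_k$, $c_k$, and $J_k$. Random variables and their realizations share a symbol. For $\delta>0$, we define
\[
 \ell(\delta):=\log_2\log_2\Big(2+\frac{\mu^2}{\Gamma\delta}\Big).
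\]

\subsection{Outline}

Section~\ref{sec:preview} states the main results, Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:analysis} contains its analysis. Section~\ref{sec:conclusion} concludes. The lower bounds are proved in Appendix~\ref{app:lower}, and the results on the method of \cite{BCRZ} in Appendix~\ref{app:adaptive}.

\section{Outline of Main Results}\label{sec:preview}

\subsection{Complexity of the Problem Class}

Fix $L,\Gamma,\Delta>0$, $\sigma,\mu\ge0$, and $p\in(1,2]$. Let $\Pcal$ be the class of instances of \eqref{eq:prob}, in all dimensions, that satisfy Assumptions~\ref{as:smooth} and~\ref{as:noise} and inequality~\eqref{eq:licq} with $\Xcal=\R^n$, and that come with a feasible point $x_0$ such that $f(x_0)-\flow\le\Delta$. When $\mu=0$, no constraint qualification is imposed.

In one \emph{iteration}, a possibly randomized algorithm selects a point, receives $c$ and $J$ there, and draws any number of samples there. The algorithm \emph{solves $\Pcal$} if, on every instance, it returns an $(\eps,\eps_c)$-stationary point with probability at least $2/3$. With $1/0:=\infty$, define
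\[
 \rho_*:=\min\Big\{\frac{\Delta}{\eps_c},\frac{\sqrt{L\Delta}}{\mu}\Big\},\qquad
 N_*:=\frac{L\Delta}{\eps^2}\Big(1+\Big(\frac\sigma\eps\Big)^{q}\Big),\qquad
 K_*:=\frac{(L+\Gamma\rho_*)\Delta}{\eps^2}.
\]

\begin{theorem}\label{th:minimax}
There is a universal constant $C_1\ge4$ such that the following hold whenever $\eps,\eps_c>0$ and $C_1\eps^2\le L\Delta$. The constants in $\Ocal(\cdot)$ and $\Omega(\cdot)$ depend only on $p$.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:main} solves $\Pcal$ with $\Ocal(N_*)$ samples and $\Ocal(K_*)+\ell(\eps_c)$ iterations.
\item[(b)] Every algorithm that solves $\Pcal$ needs $\Omega(N_*)$ samples, however many iterations it uses. It also needs $\Omega(K_*)$ iterations, however many samples it uses.
\item[(c)] If $\mu>0$, then every algorithm that solves $\Pcal$ needs at least $\log_2\log_2(1/\eps_c)-C'$ iterations for all small $\eps_c$, where $C'$ does not depend on $\eps_c$.
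\end{enumerate}
\end{theorem}

Thus the constraints have no effect on the sample complexity, and the noise has no effect on the iteration complexity. The constraints act through $\rho_*$, which is a bound on the multipliers when the Jacobian is well conditioned and equals $\Delta/\eps_c$ otherwise. For $\mu=0$, the iteration complexity is $\Theta(\eps^{-3})$ if $\eps_c=\eps$ and $\Theta(\eps^{-4})$ if $\eps_c=\eps^2$.

\subsection{Preview of the Complexity Under Bounded Variance}

Let $p=2$. The main result of \cite{COR} states that, with probability $1-\delta$ and conditioned on an event $E$ on which the merit parameter stays above some $\tau_{\min}>0$ and decreases at most $s_{\max}$ times,
\begin{equation}\label{eq:old}
 \E\big[\|\nabla f_{k^*}+J_{k^*}^\top y^\true_{k^*}\|^2+\|c_{k^*}\|_1\,\big|\,E\big]
 =\Ocal\Big(\frac{1+s_{\max}\log K+\log(1/\delta)}{\sqrt K}\Big),
\end{equation}
where $k^*$ is a random iteration index and $y_k^\true$ is the multiplier computed with the exact gradient. Corollary~\ref{cor:var} below gives, for a feasible $x_0$ and under Assumptions~\ref{as:smooth} and~\ref{as:noise} alone,
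\[
 \E\|\nabla f_{k^*}+J_{k^*}^\top y_{k^*}\|^2\le\frac{144L\Delta}{\sqrt K}
 \quad\text{and}\quad
 \E\Big[\max_{k\le K}\|c_k\|\Big]\le\frac{\Gamma\Delta}{L\sqrt K},
\]
where $\Delta=f(x_0)-\flow+\sigma^2/(2L)$. The algorithm needs to know only $L$, $\Gamma$, and $K$ for this. Corollary~\ref{cor:start} treats infeasible starting points. For the method of \cite{BCRZ} itself, Theorem~\ref{th:adaptive} replaces the right-hand side of \eqref{eq:old} by $\Ocal(1/\sqrt K)$, and Theorem~\ref{th:fail} shows that the restriction to $E$ cannot be dropped.

\section{Algorithm}\label{sec:alg}

Given an iteration limit $K$, a tolerance $\eps$, and a bound $\Delta$, set
\begin{equation}\label{eq:params}
 r:=\frac{4\Delta}{K\eps}\quad\text{and}\quad\rho:=\frac{\eps}{4\Gamma r}=\frac{K\eps^2}{16\Gamma\Delta}.
\end{equation}
Our merit function is $\phi(x):=f(x)-\flow+\rho\|c(x)\|\ge0$. With a gradient estimate $\bar g_k$, the step is
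\begin{equation}\label{eq:sub}
 d_k:=\argmin_{d\in\R^n}\ \bar g_k^\top d+\rho\|c_k+J_kd\|+\frac{r\eps}{q}\Big(\frac{\|d\|}{r}\Big)^q .
\end{equation}
This objective is strictly convex and coercive, so $d_k$ is well defined whatever the rank of $J_k$. Let $s_k:=\|d_k\|/r$. By optimality, there is a multiplier $y_k$, which we take to be of least norm, with
\begin{equation}\label{eq:opt}
 \bar g_k+J_k^\top y_k=-\frac{\eps}{r}s_k^{q-2}d_k,\qquad \|y_k\|\le\rho,\qquad y_k^\top(c_k+J_kd_k)=\rho\|c_k+J_kd_k\|.
\end{equation}
If $\|y_k\|<\rho$, then $c_k+J_kd_k=0$, and \eqref{eq:opt} is the usual SQP system with a multiple of the identity as the Hessian approximation.

The parameter $\rho$ is not an estimate of an exactness threshold. It is as large as the step length permits, and for $p=2$ it will be of order $\sqrt K$. This is affordable because $\bar g_k$ is a moving average: the curvature term $\rho\Gamma\|d_k\|^2$ then involves a small averaged error rather than the full noise.

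We also use the modified Gauss--Newton step of \cite{Nesterov}, which requires no samples:
\begin{equation}\label{eq:gn}
 z_{j+1}:=z_j+v_j,\qquad v_j:=\argmin_{v\in\R^n}\ \|c(z_j)+J(z_j)v\|+\tfrac\Gamma2\|v\|^2 .
\end{equation}

The method is stated as Algorithm~\ref{alg:main}. It spreads a budget of $N$ samples evenly over the iterations, using the counters $N_k:=\lfloor kN/K\rfloor$. The choice $N=K$ gives one sample per iteration after an initial batch. In total, it draws at most $N+\lceil1/\eta\rceil$ samples and evaluates the constraints at no more than $K+T$ points.

\begin{algorithm}[ht]
\caption{Stochastic SQP Algorithm with a Prescribed Merit Parameter}\label{alg:main}
\begin{algorithmic}[1]
\Require $x_0$; integers $K,N\ge1$ and $T\ge0$; $\eps,\eps_c,\Delta>0$; $\eta\in(0,\frac12]$; $\Gamma$; $q$
\State Set $(r,\rho)$ by \eqref{eq:params}, and set $\bar g$ to the mean of $\lceil1/\eta\rceil$ samples at $x_0$
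\For{$k=0,\dots,K-1$}
 \State If $k\ge1$, repeat $N_k-N_{k-1}$ times: draw $g$ at $x_k$ and set $\bar g\gets(1-\eta)\bar g+\eta g$
 \State Set $\bar g_k\gets\bar g$, compute $(d_k,y_k)$ from \eqref{eq:sub} and \eqref{eq:opt}, and set $x_{k+1}\gets x_k+d_k$
\EndFor
\State Draw $k^*$ uniformly from $\{0,\dots,K-1\}$, independently of the run, and set $z_0\gets x_{k^*}$
\State Apply \eqref{eq:gn} until $\|c(z_j)\|\le\eps_c$ or $j=T$
\State \Return $\hat x\gets z_j$ if $\|c(z_j)\|\le\eps_c$, and $\hat x\gets x_0$ otherwise
\end{algorithmic}
\end{algorithm}

\section{Complexity Analysis}\label{sec:analysis}

We fix notation for the stochastic process (Section~\ref{sub:process}) and prove three properties of the algorithm (Section~\ref{sub:props}). We then give the complexity results without and with a constraint qualification (Sections~\ref{sub:result} and~\ref{sub:licq}), and specialize them to bounded variance (Section~\ref{sub:var}). Finally, we return to the method of \cite{BCRZ} (Section~\ref{sub:adaptive}).

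\subsection{Stochastic Process}\label{sub:process}

In addition to $s_k$, we track
\[
 e_k:=\bar g_k-\nabla f_k,\qquad R_k:=\|\nabla f_k+J_k^\top y_k\|,\qquad
 t_k:=\frac{\rho\|c_k\|-y_k^\top c_k}{r\eps},\qquad Q_k:=R_k+\eps\sqrt{t_k}.
\]
By \eqref{eq:opt}, one has $t_k\ge0$ and
\begin{equation}\label{eq:res}
 \|\bar g_k+J_k^\top y_k\|=\eps s_k^{q-1},\qquad\text{so}\qquad R_k\le\eps s_k^{q-1}+\|e_k\|.
\end{equation}
For a random sequence $a=(a_0,\dots,a_{K-1})$ and $u\ge1$, let
\[
 \|a\|_{(u)}:=\big(\E\|a_{k^*}\|^u\big)^{1/u}=\Big(\frac1K\sum_{k=0}^{K-1}\E\|a_k\|^u\Big)^{1/u}.
\]
This is an $L^u$ norm on a probability space, so it is nondecreasing in $u$ and obeys the inequalities of H\"older and Minkowski.

We note that $\|s\|_{(q)}<\infty$. Indeed, suppose that $s_0,\dots,s_{k-1}$ have finite $q$th moments. By the Lipschitz conditions and Assumption~\ref{as:noise}, $\|\bar g_k\|$ and $\|J_k\|$ have finite $p$th moments. Since $\eps s_k^{q-1}\le\|\bar g_k\|+\rho\|J_k\|$ and $(q-1)p=q$, it follows that $\E[s_k^q]<\infty$.

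\subsection{Properties of Algorithm~\ref{alg:main}}\label{sub:props}

Our first lemma bounds the change in the merit function.

\begin{lemma}\label{lem:descent}
If $K\ge16L\Delta/\eps^2$, then $(L+\rho\Gamma)r\le\eps/2$ and, for all $k$,
\[
 \frac{\phi(x_{k+1})-\phi(x_k)}{r\eps}\le-s_k^q-t_k+\frac{\|e_k\|}{\eps}s_k+\frac14s_k^2 .
\]
\end{lemma}
\begin{proof}
The first claim holds since $Lr\le\eps/4$ and $\rho\Gamma r=\eps/4$. By Assumption~\ref{as:smooth},
\[
 \phi(x_{k+1})-\phi(x_k)\le\bar g_k^\top d_k+\rho\|c_k+J_kd_k\|-\rho\|c_k\|-e_k^\top d_k+\tfrac12(L+\rho\Gamma)\|d_k\|^2 .
\]
By \eqref{eq:opt}, the first three terms on the right sum to
\[
 (\bar g_k+J_k^\top y_k)^\top d_k+y_k^\top c_k-\rho\|c_k\|=-r\eps(s_k^q+t_k).
\]
The last two are at most $r\|e_k\|s_k+r\eps s_k^2/4$.
\end{proof}

Next, we bound the error of the gradient estimate. The constraints play no role in this bound.

\begin{lemma}\label{lem:error}
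One has $\displaystyle\|e\|_{(p)}\le2\sigma\eta^{1/q}+\frac{2LKr}{\eta N}\|s\|_{(p)}$.
\end{lemma}
\begin{proof}
List the samples in order as $g^1,g^2,\dots$, and let $i(j)$ be the iteration in which $g^j$ is drawn, with $i(j)=0$ for the initial batch. Then $\bar g_k=\sum_jw_{kj}g^j$, where the weights are deterministic, lie in $[0,\eta]$, and sum to one. For $i\le k$, the samples with $i(j)\le i$ have total weight $(1-\eta)^{N_k-N_i}$. Write $e_k=e_k'+e_k''$, where
\[
 e_k':=\sum_jw_{kj}\big(g^j-\nabla f_{i(j)}\big)\quad\text{and}\quad e_k'':=\sum_jw_{kj}\big(\nabla f_{i(j)}-\nabla f_k\big).
\]

The map $a\mapsto\|a\|^{p-2}a$ is $(p-1)$-H\"older continuous with constant $2^{2-p}$~\cite{RN}. Hence $\|a+b\|^p\le\|a\|^p+p\|a\|^{p-2}a^\top b+2\|b\|^p$, where the middle term is zero if $a=0$. Applying this successively to the martingale differences in $e_k'$ gives the von Bahr--Esseen inequality~\cite{vBE}
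\[
 \E\|e_k'\|^p\le2\sigma^p\sum_jw_{kj}^p\le2\sigma^p\eta^{p-1}.
\]
Thus $\|e'\|_{(p)}\le2\sigma\eta^{1/q}$.

For the other part, use $\|\nabla f_{i(j)}-\nabla f_k\|\le Lr\sum_{i=i(j)}^{k-1}s_i$. Since $N_k-N_i\ge(k-i)N/K-1$ and $\eta\le\frac12$,
\[
 \|e_k''\|\le Lr\sum_{i<k}(1-\eta)^{N_k-N_i}s_i\le2Lr\sum_{l=1}^k\exp(-l\eta N/K)\,s_{k-l}.
\]
Minkowski's inequality and $\sum_{l\ge1}\exp(-l\eta N/K)\le K/(\eta N)$ complete the proof.
\end{proof}

The third lemma collects properties of the restoration steps; cf.~\cite{Nesterov}.

\begin{lemma}\label{lem:gn}
Let $\{z_j\}$ follow \eqref{eq:gn} and let $b_j:=\|c(z_j)\|$. Then $\{b_j\}$ is nonincreasing, and the following hold.
\begin{enumerate}
\item[(a)] If $b_j>0$ and $\|J(z_j)^\top c(z_j)\|\ge\delta b_j$, then $b_{j+1}\le\Big(1-\dfrac{\delta^2}{2(\|J(z_j)\|^2+\Gamma b_j)}\Big)b_j$.
\item[(b)] Suppose that \eqref{eq:licq} holds with $\mu>0$, and let $a_j:=\Gamma b_j/\mu^2$. Then $\|z_j-z_0\|\le2b_0/\mu$ for all $j$. Moreover, $b_j\le\delta$ for all $j\ge2a_0+2+\ell(\delta)$, and for all $j\ge\ell(\delta)$ if $a_0\le\frac12$.
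\end{enumerate}
\end{lemma}
\begin{proof}
We drop the argument $z_j$. By Assumption~\ref{as:smooth}, $b_{j+1}\le\|c+Jv\|+\frac\Gamma2\|v\|^2$ for $v=v_j$, and hence for every $v$. Taking $v=0$ gives monotonicity. For (a), use
\[
 \|c+Jv\|\le b_j+\frac{c^\top Jv}{b_j}+\frac{\|J\|^2\|v\|^2}{2b_j}
 \qquad\text{with}\qquad v=-\frac{J^\top c}{\|J\|^2+\Gamma b_j}.
\]

For (b), take $v=-\lambda J^\top(JJ^\top)^{-1}c$ with $\lambda\in[0,1]$ to get $a_{j+1}\le(1-\lambda)a_j+\lambda^2a_j^2/2$. Thus $a_{j+1}\le a_j-\frac12$ if $a_j\ge1$, and $a_{j+1}\le a_j^2/2$ if $a_j\le1$. If $a_0\le\frac12$, then $a_j\le2^{-2^j}$, which gives $b_j\le\delta$ for $j\ge\ell(\delta)$. In general, $a_j\le\frac12$ after at most $2a_0+1$ steps.

It remains to bound the distance traveled. By optimality, $\Gamma v_j=-J^\top w$ for some $w$ with $\|w\|\le1$ and $w^\top(c+Jv_j)=\|c+Jv_j\|$. Therefore
\[
 b_{j+1}\le w^\top c-\tfrac\Gamma2\|v_j\|^2\le b_j-\tfrac\Gamma2\|v_j\|^2 .
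\]
If $c+Jv_j\ne0$, then $\|w\|=1$, so $\Gamma\|v_j\|\ge\mu$. If $c+Jv_j=0$, then $\Gamma\|v_j\|^2=w^\top c\le b_j$, so $b_{j+1}\le b_j/2$. In that case, also $b_j=\|Jv_j\|\ge\mu\|v_j\|$, because $v_j$ lies in the range of $J^\top$. In both cases, $\mu\|v_j\|\le2(b_j-b_{j+1})$, and summing over $j$ finishes the proof.
\end{proof}

\subsection{Complexity Result}\label{sub:result}

We can now prove our central estimate. It assumes no constraint qualification, and no bound on $\nabla f$, $c$, or $J$.

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:smooth} and~\ref{as:noise} hold and that
\begin{equation}\label{eq:cond}
 \phi(x_0)\le\Delta,\qquad\sigma\eta^{1/q}\le\frac\eps8,\qquad K\ge\frac{16L\Delta}{\eps^2},\qquad N\ge\frac{32L\Delta}{\eta\eps^2}.
\end{equation}
Then $\|Q\|_{(p)}\le\frac52\eps$, $\E[\max_{k\le K}\phi(x_k)]\le4\Delta$, and
\[
 \Big(\E\|\nabla f_{k^*}+J_{k^*}^\top y_{k^*}\|^p\Big)^{1/p}\le\frac32\eps,\qquad
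 \E\Big[\max_{k\le K}\|c_k\|\Big]\le\frac{4\Delta}{\rho}=\frac{64\Gamma\Delta^2}{K\eps^2}.
\]
\end{theorem}
\begin{proof}
Let $S:=\|s\|_{(q)}<\infty$. Since $Kr=4\Delta/\eps$ and $p\le2\le q$, Lemma~\ref{lem:error} and \eqref{eq:cond} give
\begin{equation}\label{eq:e}
 \|e\|_{(p)}\le\tfrac\eps4(1+S).
\end{equation}
Sum the inequality of Lemma~\ref{lem:descent} over $k<j$ and divide by $K$. Since $Kr\eps=4\Delta$, we obtain, for every $j\le K$,
\begin{equation}\label{eq:sum}
 \frac{\phi(x_j)}{4\Delta}+\frac1K\sum_{k<j}(s_k^q+t_k)\le W:=\frac14+\frac1K\sum_{k<K}\Big(\frac{\|e_k\|}{\eps}s_k+\frac14s_k^2\Big).
\end{equation}
All terms on the left are nonnegative. Taking $j=K$ and using H\"older's inequality with \eqref{eq:e},
\[
 S^q\le\E[W]\le\tfrac14+\tfrac14(1+S)S+\tfrac14S^2 .
\]
If $S>1$, then the right-hand side is less than $S^2\le S^q$, a contradiction. Hence $S\le1$ and $\E[W]\le1$.

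Now \eqref{eq:sum} yields $\E[\max_j\phi(x_j)]\le4\Delta$ and $\E[t_{k^*}]\le1$. The former implies the bound on the constraint violation, since $\rho\|c_j\|\le\phi(x_j)$. By \eqref{eq:res} and \eqref{eq:e},
\[
 \|R\|_{(p)}\le\eps S^{q-1}+\tfrac\eps2\le\tfrac32\eps .
\]
Finally, $\|Q\|_{(p)}\le\|R\|_{(p)}+\eps(\E[t_{k^*}])^{1/2}\le\frac52\eps$.
\end{proof}

\subsection{Complexity Result Under a Constraint Qualification}\label{sub:licq}

Under \eqref{eq:licq}, a small value of $Q_k$ forces the multiplier to lie well inside the ball of radius $\rho$. The iterate is then so close to feasibility that restoration barely affects stationarity.

\begin{lemma}\label{lem:polish}
Suppose that \eqref{eq:licq} holds with $\mu>0$, that $K\ge16L\Delta/\eps^2$ and $T\ge\ell(\eps_c)$, and that $0<\kappa\le\rho\mu/4$. In any run in which $\|\nabla f_{k^*}\|\le\kappa$ and $Q_{k^*}\le\kappa$, one has $\|c(\hat x)\|\le\eps_c$ and $\chi(\hat x)\le Q_{k^*}$.
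\end{lemma}
\begin{proof}
We drop the index $k^*$. Since $\mu\|y\|\le\|J^\top y\|\le\|\nabla f\|+R\le2\kappa$, we have $\|y\|\le\rho/2$. The definition of $t$ then gives $\|c\|\le2r\eps t/\rho$. Using $r=\eps/(4\Gamma\rho)$ and $\eps\sqrt t\le\kappa$,
\[
 \frac{\Gamma\|c\|}{\mu^2}\le\frac{\eps^2t}{2\rho^2\mu^2}\le\frac1{32}.
\]
By Lemma~\ref{lem:gn}(b), the restoration phase ends with $\|c(\hat x)\|\le\eps_c$ and $\|\hat x-x\|\le2\|c\|/\mu\le r\eps t/\kappa$. Since $(L+\rho\Gamma)r\le\eps/2$,
\[
 \|\nabla f(\hat x)+J(\hat x)^\top y\|\le R+(L+\rho\Gamma)\|\hat x-x\|\le R+\frac{\eps^2t}{2\kappa}\le Q. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:licq}
Suppose that Assumptions~\ref{as:smooth}--\ref{as:licq} and \eqref{eq:cond} hold, that $\|c(x_0)\|\le\eps_c$ and $T\ge\ell(\eps_c)$, and that
\[
 K\ge\frac{64\,\Gamma\kappa_g\Delta}{\mu\,\eps^2}.
\]
Then $\|c(\hat x)\|\le\eps_c$ in every run, and $(\E[\chi(\hat x)^p])^{1/p}\le\frac52\eps$.
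\end{theorem}
\begin{proof}
The first claim holds by the construction of $\hat x$. The condition on $K$ means that $\rho\ge4\kappa_g/\mu$. If $Q_{k^*}\le\kappa_g$, then Lemma~\ref{lem:polish} gives $\chi(\hat x)\le Q_{k^*}$. Otherwise, $\chi(\hat x)\le\|\nabla f(\hat x)\|\le\kappa_g<Q_{k^*}$. Now apply Theorem~\ref{th:main}.
\end{proof}

The constants $\mu$ and $\kappa_g$ enter only through lower bounds on $K$ and $T$, so the algorithm need not know them.

\begin{proof}[Proof of Theorem~\ref{th:minimax}(a)]
Run Algorithm~\ref{alg:main} with $\eps':=\eps/15$ in place of $\eps$ and with
\[
 \eta=\min\Big\{\frac12,\Big(\frac{\eps'}{8\sigma}\Big)^q\Big\},\quad
 N=\Big\lceil\frac{32L\Delta}{\eta\eps'^2}\Big\rceil,\quad
 K=\Big\lceil\frac{16\Delta\max\{L,28\Gamma\rho_*\}}{\eps'^2}\Big\rceil,\quad T=\lceil\ell(\eps_c)\rceil .
\]
The cost is as claimed, \eqref{eq:cond} holds, and $\rho\ge28\rho_*$. By Theorem~\ref{th:main} and Markov's inequality, $\Prob[Q_{k^*}>\eps]\le\frac16$.

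Suppose first that $\rho_*=\Delta/\eps_c$. Then $\Prob[\|c_{k^*}\|>\eps_c]\le4\Delta/(\rho\eps_c)<\frac16$. Outside these two events, $\hat x=x_{k^*}$ is $(\eps,\eps_c)$-stationary.

Otherwise, let $\kappa:=7\sqrt{L\Delta}$, so that $\eps\le\kappa\le\rho\mu/4$. Since $\Xcal=\R^n$, we have $\|\nabla f(x)\|^2\le2L(f(x)-\flow)\le2L\phi(x)$. Hence $\Prob[\|\nabla f_{k^*}\|>\kappa]\le\frac8{49}<\frac16$. Outside this event and the event $Q_{k^*}>\eps$, Lemma~\ref{lem:polish} shows that $\hat x$ is $(\eps,\eps_c)$-stationary.
\end{proof}

\subsection{Bounded Variance and Arbitrary Starting Points}\label{sub:var}

For $p=2$, subproblem \eqref{eq:sub} depends only on $r/\eps$ and $\rho$. This removes the need to know $\Delta$ and $\sigma$.

\begin{corollary}\label{cor:var}
Suppose that Assumptions~\ref{as:smooth} and~\ref{as:noise} hold with $p=2$. Run Algorithm~\ref{alg:main} with $N=K$, $\eta=1/(2\sqrt K)$, $\rho=4L\sqrt K/\Gamma$, and
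\[
 d_k=\argmin_d\ \bar g_k^\top d+\rho\|c_k+J_kd\|+8L\sqrt K\|d\|^2 .
\]
Let $\Delta>0$ be any number with $\Delta\ge\max\{\phi(x_0),\sigma^2/(2L)\}$.
\begin{enumerate}
\item[(a)] One has $\E\|\nabla f_{k^*}+J_{k^*}^\top y_{k^*}\|^2\le144L\Delta/\sqrt K$ and $\E[\max_{k\le K}\|c_k\|]\le\Gamma\Delta/(L\sqrt K)$.
\item[(b)] Suppose also that Assumption~\ref{as:licq} holds, $\|c(x_0)\|\le\eps_c$, $T\ge\ell(\eps_c)$, and $\sqrt K\ge\Gamma\kappa_g/(L\mu)$. Then $\|c(\hat x)\|\le\eps_c$ in every run and $\E[\chi(\hat x)^2]\le400L\Delta/\sqrt K$.
\end{enumerate}
\end{corollary}
\begin{proof}
With $\eps^2:=64L\Delta/\sqrt K$, the formulas \eqref{eq:params} give $\eps/r=16L\sqrt K$ and the stated $\rho$, and \eqref{eq:cond} holds. Apply Theorems~\ref{th:main} and~\ref{th:licq}.
\end{proof}

An infeasible starting point is handled by restoration steps, which are deterministic.

\begin{corollary}\label{cor:start}
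In the setting of Corollary~\ref{cor:var}, let $\bar\eps:=\min\{\eps_c,1/\rho\}$ and let $z_0\in\Xcal$ have $b_0:=\|c(z_0)\|>\bar\eps$. Apply \eqref{eq:gn} from $z_0$, and let $x_0$ be the first iterate with $\|c(x_0)\|\le\bar\eps$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:licq}, $x_0$ is found within $2\Gamma b_0/\mu^2+3+\ell(\bar\eps)$ steps, and Corollary~\ref{cor:var} applies with $\Delta=f(z_0)-\flow+2\kappa_gb_0/\mu+1+\sigma^2/(2L)$.
\item[(b)] Suppose instead only that $\|J\|\le\kappa_J$ and $f\le f_{\rm up}$ on $\Xcal$, and let $\delta>0$. Within
\[
 \big\lceil2(\kappa_J^2+\Gamma b_0)\delta^{-2}\log(b_0/\bar\eps)\big\rceil
\]
steps, either an iterate $z$ has $\|c(z)\|>\bar\eps$ and $\|J(z)^\top c(z)\|\le\delta\|c(z)\|$, or $x_0$ is found. In the latter case, Corollary~\ref{cor:var}(a) applies with $\Delta=f_{\rm up}-\flow+1+\sigma^2/(2L)$.
\end{enumerate}
\end{corollary}
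\begin{proof}
Part (a) follows from Lemma~\ref{lem:gn}(b) and $f(x_0)\le f(z_0)+\kappa_g\|x_0-z_0\|$. Part (b) follows from Lemma~\ref{lem:gn}(a).
\end{proof}

Under the problem assumptions of \cite{COR,ONeill}, part (a) gives a complexity of $\Ocal(\eps^{-4}+\log\log(1/\eps_c))$, with feasibility holding in every run. Under those of \cite{OT}, part (b) shows that $\Ocal(\eps^{-4})$ iterations produce either an approximate infeasible stationary point (with $\delta=\eps$) or a point that is $(\eps,\eps^2)$-stationary in expectation. No hypothesis on a merit parameter sequence is needed.

\subsection{Adaptive Merit Parameter}\label{sub:adaptive}

We now consider the method of \cite{BCRZ} in the form studied in \cite{COR}. In iteration $k$, it draws one sample $g_k$ and solves
\begin{equation}\label{eq:kkt}
 H_kd_k+J_k^\top y_k=-g_k,\qquad J_kd_k=-c_k .
\end{equation}
With $h_k:=\max\{d_k^\top H_kd_k,0\}$ and fixed $\varsigma,\epsilon_\tau,\epsilon_\xi\in(0,1)$, it forms
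\[
 \tau_k^\trial:=\frac{(1-\varsigma)\|c_k\|_1}{g_k^\top d_k+h_k}\quad\text{and}\quad
 \xi_k^\trial:=\frac{\|c_k\|_1-\tau_k(g_k^\top d_k+h_k/2)}{\tau_k\|d_k\|^2},
\]
each being $\infty$ if its denominator is not positive. Starting from $\tau_{-1}>0$, it sets $\tau_k=\tau_{k-1}$ if $\tau_{k-1}\le\tau_k^\trial$, and $\tau_k=(1-\epsilon_\tau)\tau_k^\trial$ otherwise. It updates $\xi_k$ in the same way, using $\xi_k^\trial$ and $\epsilon_\xi$. Then $x_{k+1}=x_k+\alpha_kd_k$, where
\begin{equation}\label{eq:alpha}
 \alpha_k\in[\beta A_k,\ \beta A_k+\theta\beta^2],\qquad A_k:=\frac{\xi_k\tau_k}{\tau_kL+\Gamma},\qquad\beta:=\frac{\gamma}{\sqrt K},
\end{equation}
for fixed $\theta\ge0$ and $\gamma>0$. (If $d_k=0$, then the stepsize is immaterial and we take $\alpha_k=\beta A_k$.) The output is $x_{k^*}$, with $k^*$ uniform on $\{0,\dots,K-1\}$.

We assume that $K$ is large enough that $\beta A_{-1}+\theta\beta^2<1$. Let $(d_k^\true,y_k^\true)$ solve \eqref{eq:kkt} with $\nabla f_k$ in place of $g_k$, and define
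\[
 \Psi_k:=\|\nabla f_k+J_k^\top y_k^\true\|^2+\|c_k\|_1,\qquad\nu_k:=g_k-\nabla f_k,\qquad\nu_{\max}:=\max_{k<K}\|\nu_k\|.
\]

\begin{theorem}\label{th:adaptive}
Suppose that Assumptions~\ref{as:smooth}--\ref{as:licq} hold with $p=2$ and that $c$ and $J$ are bounded on $\Xcal$. Suppose that each $H_k$ is symmetric, is determined before $g_k$ is drawn, and satisfies $\|H_k\|\le\kappa_H$ and $u^\top H_ku\ge\zeta\|u\|^2$ whenever $J_ku=0$, where $\zeta>0$. Then
\[
 \E[\tau_{K-1}\Psi_{k^*}]\le\frac{C}{\sqrt K}\quad\text{and}\quad\Big(\E\sqrt{\Psi_{k^*}}\Big)^2\le\frac{C(1+\E[\nu_{\max}])}{\sqrt K},
\]
where $C$ does not depend on $K$ and depends on the noise only through $\sigma$.
\end{theorem}

In \cite{COR}, unbiasedness and bounded variance are assumed under the measure $\Prob[\,\cdot\mid E]$. Applying Theorem~\ref{th:adaptive} under that measure gives
\[
 \E[\Psi_{k^*}\mid E]\le\frac{C}{\tau_{\min}\sqrt K}.
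\]
This is \eqref{eq:old} without the logarithmic terms, the failure probability, or the further noise assumptions of \cite{COR}. On the other hand, the dependence on $\nu_{\max}$ in the unconditional bound is real.

\begin{theorem}\label{th:fail}
Fix the inputs of the method other than $K$, and let $\sigma>0$ and $b>2$. For every $K$ as above, there is an instance with $H_k=I$ and i.i.d.\ noise of variance at most $\sigma^2$ that satisfies the hypotheses of Theorem~\ref{th:adaptive}, with constants independent of $K$, and for which
\[
 \E[\chi(x_{k^*})]\ge C^{-1}K^{-(b-2)/(4b)},
\]
where $C$ does not depend on $K$.
\end{theorem}

Hence the method needs $\Omega(\eps^{-4b/(b-2)})$ iterations for every $b>2$, so it has no polynomial complexity bound under bounded variance alone. The instances have $\E[\nu_{\max}]=\Ocal(K^{1/b})$, so the exponents in Theorems~\ref{th:adaptive} and~\ref{th:fail} agree.

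\section{Conclusion}\label{sec:conclusion}

We have characterized the sample and iteration complexity of equality constrained stochastic optimization from a feasible point. The characterization covers every noise exponent $p\in(1,2]$ and every level of degeneracy of the constraints, and one SQP method attains both bounds. Averaging the gradients allows the merit parameter to be tied to the step length, so that no exactness threshold has to exist or be estimated.

Our results have limits. They count oracle calls, not the linear algebra needed to solve the subproblems. The method uses $L$, $\Gamma$, and the horizon, and the choices in Theorem~\ref{th:minimax}(a) also use $\Delta$ and $\sigma$. The term $\ell(\eps_c)$ is shown to be sharp only as $\eps_c\to0$ with the other parameters fixed. Finally, we make no optimality claim for the initial restoration phase in Corollary~\ref{cor:start}.

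\appendix

\section{Proof of Theorem~\ref{th:minimax}(b) and (c) (Lower Bounds)}\label{app:lower}

We use the following construction, which builds on \cite{CDHS}.

\begin{lemma}[{\cite[Section 4]{ACDFSW}}]\label{lem:hard}
There is a universal constant $C_0\ge1$ with the following property. For every integer $M\ge8$ and every $\pi\in(0,1]$, there are a dimension $d$ and a distribution over pairs $(F,G)$, with $F:\R^d\to\R$ and $G:\R^d\times\{0,1\}\to\R^d$, such that:
\begin{enumerate}
\item[(i)] $F(0)-\inf F\le C_0M$, and $\nabla F$ is $C_0$-Lipschitz;
\item[(ii)] for $\omega\sim{\rm Bernoulli}(\pi)$, one has $\E[G(z,\omega)]=\nabla F(z)$ and $\E\|G(z,\omega)-\nabla F(z)\|^2\le C_0^2(1-\pi)/\pi$;
\item[(iii)] if a randomized algorithm adaptively queries points $z^1,z^2,\dots$ and receives $(F(z^j),G(z^j,\omega^j))$ with independent $\omega^j$, then, with probability at least $\frac12$, $\|\nabla F(z^j)\|\ge\frac12$ for all $j\le(M-2)/(2\pi)$.
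\end{enumerate}
\end{lemma}

Set $C_1:=128C_0^2$. The next lemma is a rescaling. For $p<2$, the same rescaling appears in \cite{Zhang,LiuZhou}.

\begin{lemma}\label{lem:unc}
Let $L'\Delta'\ge C_1\eps'^2$. Consider functions $h$ with $L'$-Lipschitz gradient and $h(0)-\inf h\le\Delta'$, accessed through an oracle that returns $h(z)$ and a gradient sample obeying Assumption~\ref{as:noise}. Any algorithm that, for all such instances, returns $z$ with $\|\nabla h(z)\|\le\eps'$ with probability at least $2/3$ needs at least
\[
 \frac{L'\Delta'}{C_1\eps'^2}\max\Big\{1,\Big(\frac{\sigma}{C_1\eps'}\Big)^q\Big\}
\]
queries.
\end{lemma}
\begin{proof}
Let $M:=\lfloor L'\Delta'/(16C_0^2\eps'^2)\rfloor\ge8$, $\pi:=\min\{1,(8C_0\eps'/\sigma)^q\}$, and $\lambda:=4C_0\eps'/L'$. With $(F,G)$ from Lemma~\ref{lem:hard}, take $h(z):=L'\lambda^2F(z/\lambda)/C_0$ and the samples $4\eps'G(z/\lambda,\omega)$. Then $h$ has the required smoothness and gap, and $\nabla h(z)=4\eps'\nabla F(z/\lambda)$.

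If $\pi=1$, then there is no noise. Otherwise, (ii) forces $G(z,\omega)-\nabla F(z)=(\omega/\pi-1)v(z)$ for some $v(z)$ with $\|v(z)\|\le C_0$. Since $\E|\omega/\pi-1|^p\le2\pi^{1-p}$, the $p$th moment of the noise is at most $2(4C_0\eps')^p\pi^{1-p}\le\sigma^p$.

Count the output as a final query. By (iii), an algorithm that succeeds with $j$ queries has $j+1>(M-2)/(2\pi)$. Hence $j\ge M/(4\pi)\ge L'\Delta'/(C_1\eps'^2\pi)$.
\end{proof}

For $\kappa,w>0$, let $\psi_{\kappa,w}:\R\to\R$ be defined by $\psi_{\kappa,w}(0)=0$ and
\[
 \psi_{\kappa,w}'(t)=\min\{\kappa,\max\{0,\kappa+L(t+w)\}\}.
\]
Its derivative is $L$-Lipschitz and equals $\kappa$ on $[-w,\infty)$, and its infimum is $-\kappa w-\kappa^2/(2L)$. In the rest of this appendix,
\[
 \kappa:=\sqrt{L\Delta}\ge2\eps,\qquad w:=\Delta/(2\kappa),\qquad\psi:=\psi_{\kappa,w},
\]
so that $\inf\psi=-\Delta$. All instances have one constraint, variables $x=(z,t)$ with $t\in\R$, and $x_0=0$. Let $\bar N$ and $\bar K$ be the worst-case numbers of samples and iterations of an algorithm that solves $\Pcal$.

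\begin{proof}[Proof of Theorem~\ref{th:minimax}(b)]
First take $f(z,t)=h(z)$ and $c(z,t)=(1+\mu)t$, with $h$ as in Lemma~\ref{lem:unc} for $(L',\Delta',\eps')=(L,\Delta,\eps)$. Then $\chi(z,t)=\|\nabla h(z)\|$, and only the samples carry information about $h$. Hence $\bar N=\Omega(N_*)$. With a noiseless oracle, each iteration amounts to one query, so also
\begin{equation}\label{eq:KL}
 \bar K\ge\frac{L\Delta}{C_1\eps^2}\ge1 .
\end{equation}

Next, we hide the hard function in the constraint. Let
\[
 s:=\max\Big\{\mu,\frac{4\kappa\eps_c}{\Delta}\Big\}\quad\text{and}\quad L':=\frac{\Gamma\kappa}{s}\ge\frac{\Gamma\rho_*}{4}.
\]
If $L'\Delta<16C_1\eps^2$, then \eqref{eq:KL} already gives $\bar K=\Omega(K_*)$. Otherwise, let $h$ be any function with $L'$-Lipschitz gradient and $h(0)-\inf h\le\Delta/4$. Define
\[
 f(z,t):=\psi(t)\quad\text{and}\quad c(z,t):=s\Big(\frac{h(z)-h(0)}{\kappa}-t\Big),
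\]
with exact objective gradients. The origin is feasible. The gradient $\nabla c=s(\nabla h/\kappa,-1)$ is $\Gamma$-Lipschitz and has norm at least $s\ge\mu$. Thus the instance belongs to $\Pcal$.

Suppose that $(z,t)$ is $(\eps,\eps_c)$-stationary. From $|c(z,t)|\le\eps_c$, we get
\[
 \kappa t\ge-\Delta/4-\kappa\eps_c/s\ge-\Delta/2 .
\]
Hence $t\ge-w$ and $\nabla f(z,t)=(0,\kappa)$. The distance from this vector to the span of $\nabla c$ is
\[
 \chi(z,t)=\frac{\kappa\|\nabla h(z)\|}{\sqrt{\kappa^2+\|\nabla h(z)\|^2}}.
\]
Since $\chi(z,t)\le\eps\le\kappa/2$, it follows that $\|\nabla h(z)\|\le2\eps$.

The algorithm can be simulated with $\bar K+1$ exact queries to $(h,\nabla h)$, one of them at the origin. Lemma~\ref{lem:unc} with $(\Delta',\eps',\sigma)=(\Delta/4,2\eps,0)$ gives
\[
 2\bar K\ge\bar K+1\ge\frac{L'\Delta}{16C_1\eps^2}.
\]
Together with \eqref{eq:KL}, this proves $\bar K=\Omega(K_*)$.
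\end{proof}

For part (c), we embed a one-dimensional root-finding problem. Doubly logarithmic lower bounds of this kind are familiar for second-order methods; see, e.g., \cite{ASS}.

\begin{proof}[Proof of Theorem~\ref{th:minimax}(c)]
Let $z\in\R$. Fix a smooth function $S$ with $S=0$ on $[0,\infty)$ and $S=1$ on $(-\infty,-w]$. Fix $a>0$ with $a|S'|\le\mu$ and $a|S''|\le\Gamma$. For any $C^2$ function $\varphi$ with $\varphi(0)=0$, $\varphi'\ge\mu$, and $|\varphi''|\le\Gamma$, the instance
\[
 f(z,t):=\psi(z),\qquad c(z,t):=\varphi(t)-aS(z),
\]
with exact objective gradients, belongs to $\Pcal$. If $z\ge-w$, then $\chi(z,t)\ge\kappa/\sqrt2>\eps$. An $(\eps,\eps_c)$-stationary point therefore has $S(z)=1$, and so $|t-t_*|\le\eps_c/\mu$, where $\varphi(t_*)=a$.

We choose $\varphi$ at random. Fix a smooth function $B$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$, and fix $\kappa_B\ge\max\{|B'|,|B''|\}$. Let $t_0=\delta_0=a/(2\mu)$, and fix $\lambda>0$ with $\lambda\delta_0\le\min\{\frac14,\frac1{2\kappa_B}\}$ and $2\mu\lambda\kappa_B\le\Gamma$. Define
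\[
 \delta_{j+1}:=2^{-j-4}\lambda\delta_j^2,\qquad t_{j+1}:=t_j+u_j,\qquad I_j:=(t_j-\delta_j,t_j+\delta_j),
\]
where the $u_j$ are independent and uniform on $[0,\lambda\delta_j^2]$. Set
\[
 \varphi_j(t):=2\mu\Big(t-\sum_{i<j}u_iB\Big(\frac{t-t_i}{\delta_i}\Big)\Big)\quad\text{and}\quad\varphi:=\varphi_{\bar K+1}.
\]
Since $u_j\le\delta_j/4$ and $\delta_{j+1}\le\delta_j/4$, the interval $I_{j+1}$ lies in the region where the $j$th bump equals one. Hence, at any point, at most one bump has a nonzero first or second derivative. This gives $|\varphi'-2\mu|\le\mu$ and $|\varphi''|\le\Gamma$. Moreover, $\varphi(0)=0$ and $t_*=t_{\bar K+1}$, and $(\varphi,\varphi')=(\varphi_j,\varphi_j')$ outside $I_j$.

Fix the random seed of the algorithm. Consider the modified run in which the $j$th query is answered using $\varphi_j$, and regard the output as query $\bar K+1$. The $t$-coordinate of the $j$th query depends only on $u_0,\dots,u_{j-2}$, whereas $I_j$ is centered at $t_{j-1}+u_{j-1}$. So this coordinate lies in $I_j$ with probability at most $2\delta_j/(\lambda\delta_{j-1}^2)=2^{-j-2}$. With probability at least $3/4$, this happens for no $j\ge1$. In that case, the modified run coincides with the true run, and the output has $|t-t_*|\ge\delta_{\bar K+1}$.

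Solving $\Pcal$ therefore requires $\mu\delta_{\bar K+1}\le\eps_c$. The numbers $l_j:=\log_2(1/(\lambda\delta_j))$ satisfy $l_{j+1}=2l_j+j+4$, so $l_j\le2^j(l_0+5)$. Thus $2^{\bar K+1}(l_0+5)\ge\log_2(\mu/(\lambda\eps_c))$, which proves the claim.
\end{proof}

\section{Proofs of Theorems~\ref{th:adaptive} and~\ref{th:fail}}\label{app:adaptive}

Here, $C$ denotes a positive constant that is independent of $K$ and may change from line to line. The first proof uses a merit function that is not the one used by the algorithm. It also compares the stepsize with one that is known before the sample is drawn, as is done in analyses of AdaGrad~\cite{WWB}.

\begin{proof}[Proof of Theorem~\ref{th:adaptive}]
Under the hypotheses, the matrices of the systems \eqref{eq:kkt} have uniformly bounded inverses. Hence $\|d_k^\true\|+\|y_k^\true\|\le C$. Also, $(d_k-d_k^\true,y_k-y_k^\true)$ is the image of $\nu_k$ under a linear map of norm at most $C$ that is determined before $g_k$ is drawn.

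If $J_kd=-c_k$, then $d=u+v$ with $J_ku=0$, $v\perp u$, and $\|v\|^2\le\|c_k\|^2/\mu^2\le C\|c_k\|_1$. Young's inequality then gives
\begin{equation}\label{eq:curv}
 d^\top H_kd\ge\tfrac\zeta2\|d\|^2-C\|c_k\|_1 .
\end{equation}
By \eqref{eq:kkt}, $g_k^\top d_k+d_k^\top H_kd_k=c_k^\top y_k$. With \eqref{eq:curv}, this yields $g_k^\top d_k+h_k\le C(1+\|\nu_k\|)\|c_k\|_1$, and so
\begin{equation}\label{eq:tau}
 1/\tau_{K-1}\le C(1+\nu_{\max}).
\end{equation}
Since $\tau_k\le\tau_k^\trial$, the numerator of $\xi_k^\trial$ is at least $\varsigma\|c_k\|_1+\tau_kh_k/2$. By \eqref{eq:curv} and $\tau_k\le\tau_{-1}$, it follows that $\xi_k\ge1/C$. Thus $\{A_k\}$ is nonincreasing, and $\alpha_k\ge\beta\tau_{K-1}/C$ for all $k<K$.

The true step satisfies $\nabla f_k^\top d_k^\true=c_k^\top y_k^\true-(d_k^\true)^\top H_kd_k^\true$ and $\|\nabla f_k+J_k^\top y_k^\true\|\le\kappa_H\|d_k^\true\|$. By \eqref{eq:curv}, there is therefore a constant $\bar\rho>0$ with
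\[
 \nabla f_k^\top d_k^\true-\bar\rho\|c_k\|_1\le-\Psi_k/C .
\]
Let $\Phi:=f+\bar\rho\|c\|_1$ and $Z_k:=\nabla f_k^\top(d_k-d_k^\true)$. Since $\alpha_k\le\min\{1,C\beta\}$, Assumption~\ref{as:smooth} gives
\begin{equation}\label{eq:Phi}
 \Phi(x_{k+1})\le\Phi(x_k)-\alpha_k\Psi_k/C+\alpha_kZ_k+C\beta^2(1+\|\nu_k\|^2).
\end{equation}

Now $\E[A_{k-1}Z_k]=0$ and $|Z_k|\le C\|\nu_k\|$. By \eqref{eq:alpha}, $|\alpha_k-\beta A_{k-1}|\le\beta(A_{k-1}-A_k)+\theta\beta^2$. These differences telescope, and $\E[\nu_{\max}]\le\sigma\sqrt K$. Hence
\[
 \E\Big[\sum_{k<K}\alpha_kZ_k\Big]\le C\beta A_{-1}\E[\nu_{\max}]+C\theta\beta^2K\sigma\le C .
\]
Summing \eqref{eq:Phi} gives $\E[\sum_{k<K}\alpha_k\Psi_k]\le C$. With $\alpha_k\ge\beta\tau_{K-1}/C$, this is the first claim. The second follows from \eqref{eq:tau} and the Cauchy--Schwarz inequality
\[
 \big(\E\sqrt{\Psi_{k^*}}\big)^2\le\E[\tau_{K-1}\Psi_{k^*}]\,\E[1/\tau_{K-1}]. \qedhere
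\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Let $x=(z,t)\in\R^2$ and $x_0=(1,0)$. For $\eps\in(0,1]$ to be chosen, take
\[
 c(x)=z,\qquad f(x)=\psi_{\eps,1/\eps}(t),\qquad g_k=\nabla f_k+(\omega_k,0),
\]
with $\psi_{\eps,1/\eps}$ as in Appendix~\ref{app:lower}. The $\omega_k$ are i.i.d.\ and symmetric, with $\Prob[|\omega_k|>u]=(u_0/u)^b$ for $u\ge u_0$, where $u_0>0$ is chosen so that their variance is at most $\sigma^2$.

The step is $d_k=(-z_k,-\psi_{\eps,1/\eps}'(t_k))$. Since $\alpha_k<1$, we have $z_k\in(0,1]$ for all $k$. So the hypotheses of Theorem~\ref{th:adaptive} hold on $\Xcal=(-1,2)\times\R$, with constants independent of $\eps$ and $K$.

Here, $g_k^\top d_k+h_k=z_k(z_k-\omega_k)$, so $\tau_k\le1/|\omega_k|$ whenever $\omega_k<0$. As $\{\tau_k\}$ is nonincreasing, for $0<u\le\tau_{-1}$ we get
\[
 \Prob[\tau_k>u]\le\big(1-\Prob[\omega_0\le-1/u]\big)^{k+1}\le\exp\big(-(k+1)u^b/C\big).
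\]
Integration gives $\E[\tau_k]\le C(k+1)^{-1/b}$. By \eqref{eq:alpha},
\[
 \E\Big[\sum_{k<K}\alpha_k\Big]\le\frac{\beta\xi_{-1}}{\Gamma}\sum_{k<K}\E[\tau_k]+\theta\gamma^2\le\Lambda:=CK^{1/2-1/b},
\]
where $C\ge1$ does not depend on $\eps$.

Choose $\eps:=(2\Lambda)^{-1/2}$. With probability at least $\frac12$, one has $\sum_k\alpha_k\le2\Lambda$. In that case, $t_k\ge-2\Lambda\eps=-1/\eps$, and hence $\chi(x_k)=\eps$, for all $k$. Therefore $\E[\chi(x_{k^*})]\ge\eps/2$, as claimed.
\end{proof}

\end{document}
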